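\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\gamma}
\def\G{\Gamma}
\def\d{\delta}
\def\ep{\epsilon}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\cC{\mathcal{C}}
\def\vp{\vec{p}}
\def\vf{\vec{f}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[The critical exponent along curves]{On the critical exponent for the multilinear Hilbert transform along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $n\geq3$ the $n$-linear Hilbert transform and maximal operator along the moment curve can map $L^{p_1}\times\dots\times L^{p_n}$ into weak $L^r$ only if $\frac1r\leq 2+\frac{2n-4}{p_j'}$ for all $j$. This disproves a conjecture of Hu and Lie and shows that the known threshold $r>\frac12$ is optimal. The same obstruction makes ergodic averages along polynomials of distinct degrees diverge almost everywhere for inputs in $L^p$ with $1<p<\frac54$.
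\end{abstract}
\maketitle

\section{\bf Introduction}

This paper is about the range of exponents for the $n$-linear Hilbert transform along a curve $\G=(\g_1,\dots,\g_n)$ and for its maximal counterpart,
$$H_\G(\vf)(x):=\textrm{p.v.}\int_\R\prod_{j=1}^n f_j(x+\g_j(t))\,\frac{dt}{t}\,,$$
$$M_\G(\vf)(x):=\sup_{\rho>0}\frac1{2\rho}\int_{-\rho}^{\rho}\prod_{j=1}^n |f_j(x+\g_j(t))|\,dt\,.$$

The bilinear theory was started by Li \cite{Li} for monomials and by Lie \cite{L} for general non-flat curves. For monomials, Li and Xiao \cite{LX} reached all target exponents $r>\frac12$, which for two inputs is no restriction beyond $p_1,p_2>1$. At the end of \cite{L}, Lie asked for the maximal range of exponents. He also proposed the curves $(t,t^2,t^3)$ and $(t,2t,t^2)$ as models for the trilinear Hilbert transform.

Hu and Lie \cite{HL1} obtained Banach range bounds for the first model; for hybrid curves see \cite{BBL}. They conjectured \cite[Conjecture 1.5]{HL1} that along $(-t,t^2,\dots,t^n)$ and $(-t,t,t^3,\dots,t^n)$ both operators are bounded whenever all $p_j>1$, that is, down to $r>\frac1n$. The range $r>\frac12$ was then obtained for $M_\G$ with any $n$ and $H_\G$ with $n=3$ in \cite{HL2}, and for $H_\G$ with any $n$ by Guo, Li and Zhan \cite{GLZ}. These authors ask \cite[Question 1.4]{GLZ} for the optimal threshold $r_\G$ such that $H_\G$ is bounded for all $p_j>1$ with $r>r_\G$.

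The exponent $\frac12$ is what one gets by using two inputs at a time, so it could well have been an artifact of the proofs. We show that it is not. The conjecture fails for every $n\geq3$, and for the moment curve $r_\G=\frac12$ for every $n$. The failure is drastic: for suitable $f_j\in L^{p_j}$, a single average along a compact piece of the curve is infinite almost everywhere.

For straight lines it has been known since the work of Christ \cite{C} and Demeter \cite{D} that arithmetic structure limits the range. \emph{Curvature} destroys such structure above the scale $\d^{1/2}$, where $\d$ is the resolution. Below that scale the structure survives, but by itself it is too weak to give a trilinear counterexample. The new element here is to use both ranges of scales. We place the whole configuration along one level curve of $x+\g_1(t)$. Then $f_1$ is shared by all the $\d^{1/2}$-cells, while each of the other inputs can adapt to the local slopes. A single arithmetic progression for $f_1$ turns out to be compatible with all those slopes.

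In a second direction, we study how small $r$ can be for the \emph{best} choice of exponents when $n$ is large. We find that $r\gtrsim1/\log\log n$ for the moment curve, and that bounds with $r\to0$ would imply the arithmetic Kakeya conjecture. Merely replacing $t^j$ by $t^j/j$ forces $r\geq\frac14$ for all $n$.

Finally, the construction works modulo the square of a prime, and so it applies to nonconventional ergodic averages. For polynomials of distinct degrees these converge almost everywhere when $p_j>1$ and $r\geq1$ (\cite{KMT}, \cite{KMPWW}). We show that with three or more inputs this cannot be extended to all $p_j>1$.

\medskip
\noindent\textbf{Notations}: We always take $1\leq p_j\leq\infty$ and set $\frac1r:=\sum_j\frac1{p_j}$ and $\frac1{p_j'}:=1-\frac1{p_j}$. The fractional part of a real number $y$ is $\{y\}$, and its distance to $\Z$ is $\|y\|$. Implicit constants and constants denoted by $c,C$ may depend on the curve, the exponents and the auxiliary parameters $I,\ep$, but never on the scales $\d,K,L,M,\ell$.

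\section{\bf Main Result}

By a \emph{curve} we mean an $n$-tuple $\G$ of real polynomials such that all $\g_j$ and all $\g_i-\g_j$, $i\neq j$, are nonconstant. Put
\begin{equation}\label{theta}
\theta_j:=\frac{\g_j'}{\g_1'-\g_j'}\,,\qquad 2\leq j\leq n\,.
\end{equation}
The class $\cC_n$ consists of the curves for which $\theta_2,\dots,\theta_n$ are linearly independent over $\R$. This is our curvature condition. For $n=3$ it says that the cross-ratio of $0,\g_1',\g_2',\g_3'$ is not constant.

For a compact interval $I$ of positive length, set
$$A_I(\vf)(x):=\int_I\prod_{j=1}^n f_j(x+\g_j(t))\,dt\,.$$
We say that $\vp=(p_1,\dots,p_n)$ \emph{fails on $I$} if both of the following hold:
\begin{itemize}
\item there are nonnegative $f_j\in L^{p_j}(\R)$ with $A_I(\vf)=+\infty$ almost everywhere;
\item the estimate
\begin{equation}\label{weak}
\|T(\vf)\|_{L^{r,\infty}}\lesssim\prod_{j=1}^n\|f_j\|_{p_j}\,,\qquad f_j\in C_0^\infty(\R)\,,
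\end{equation}
is false for $T=M_\G$, and also for $T=H_\G$ if $\G$ is one-to-one.
\end{itemize}

\medskip
\noindent\textbf{Main Theorem.} \textit{Let $n\geq3$ and $\G\in\cC_n$. If
\begin{equation}\label{main}
\frac1r>2+\frac{2n-4}{p_1'}\,,
\end{equation}
then $\vp$ fails on every interval $I$.}

\medskip
\noindent\textbf{Observations.}

1) Suppose the degrees of the $\g_j$ are distinct. If $\g_1$ has the highest degree, the $\theta_j$ vanish at infinity to distinct orders. If it has the lowest degree, the same is true of the $\theta_j+1$. In both cases $\G\in\cC_n$. The second argument also covers the hybrid curves $(t,2t,t^2)$ and $(-t,t,t^3,\dots,t^n)$, for which $\theta_2$ is a nonzero constant. Hence both forms of the conjecture in \cite{HL1} are false for every $n\geq3$.

2) The moment curve $(t,t^2,\dots,t^n)$ lies in $\cC_n$ whichever component $t^i$ is listed first. Indeed, the function \eqref{theta} attached to $t^j$ has its poles on the circle $\log|t|=-\frac{\log j-\log i}{j-i}$, and these circles are distinct by the strict concavity of the logarithm.

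3) For $n=3$, condition \eqref{main} reads $\frac3{p_1}+\frac1{p_2}+\frac1{p_3}>4$. Thus both model operators of \cite{L} are unbounded on $L^p\times L^p\times L^p$ when $p<\frac54$.

4) The constant $2$ in \eqref{main} is sharp. If no $\g_i'-\g_j'$ vanishes on $I$, then $A_I$ is bounded for all exponents with $r\geq\frac12$ (see the Appendix). So for $p_1=1$ the Main Theorem gives the exact range of $A_I$.

\medskip
The bound on the threshold needs no curvature at all.

\medskip
\noindent\textbf{Corollary.} \textit{Let $n\geq3$ and let $\G$ be any curve. For every $r\in(\frac1n,\frac12)$ there is $\vp\in(1,\infty)^n$ with $\sum_j\frac1{p_j}=\frac1r$ which fails on every interval.}

\medskip
Along the moment curve, $M_\G$ and $H_\G$ map $L^{p_1}\times\dots\times L^{p_n}$ into $L^r$ whenever $1<p_j<\infty$ and $r>\frac12$ (\cite{HL2}, \cite{GLZ}). By the Corollary, the optimal threshold for both operators is therefore exactly $\frac12$. These upper bounds play no role in our proofs.

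The next theorem applies however $\frac1r$ is distributed among the inputs.

\begin{theorem}\label{many}
Let $n\geq3$ and $I=[\frac14,2]$.
\begin{itemize}
\item[(a)] For the moment curve, every $\vp$ with $r<c_0/\log\log n$ fails on $I$. Here $c_0>0$ is an absolute constant.
\item[(b)] Suppose that along the moment curve $M_\G$ or $H_\G$ obeys \eqref{weak} for some $\vp$ with $r<\frac12$. Then every finite set $G\subset\Z^2$ whose points have distinct first coordinates satisfies
$$\max_{1\leq j\leq n}\#\{u+jv\,:\,(u,v)\in G\}\geq(\#G)^{1-2r}\,.$$
\item[(c)] For $\G=(t,\frac{t^2}2,\dots,\frac{t^n}n)$, every $\vp$ with $r<\frac14$ fails on $I$.
\end{itemize}
\end{theorem}

Up to a linear change of variables, the conclusion of (b) with $r$ arbitrarily small gives the arithmetic Kakeya conjecture of Katz and Tao (\cite{KT}, \cite{GR}).

\begin{theorem}\label{erg}
Let $\G\in\cC_n$, $n\geq3$, have integer coefficients, and assume \eqref{main}. Let $T$ be an invertible ergodic measure-preserving transformation of a non-atomic standard probability space $(\Omega,\mu)$. Then there are nonnegative $f_j\in L^{p_j}(\mu)$ such that
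$$\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\prod_{j=1}^n f_j(T^{\g_j(k)}x)=+\infty\qquad\textrm{for almost every }x\,.$$
For the moment curve the same holds whenever $r<c_0/\log\log n$.
\end{theorem}

In particular, for any three or more integer polynomials of distinct positive degrees, pointwise convergence fails in $L^p$ for $p<\frac54$. One applies the theorem to three of them and takes the other inputs equal to $1$.

\section{\bf The analysis of a single scale}

We first reduce everything to a question about finite sets in the $(x,t)$-plane. Write $\varphi_j(x,t):=x+\g_j(t)$.

\medskip
\noindent\textbf{Definition.} \textit{A vector $\tau\in[0,1]^n$ is \emph{attained on $I$} if for every $\ep>0$ there are $R<\infty$, a sequence $\d\to0$, and finite sets $\cP=\cP_\d\subset[-R,R]\times I$ such that:
\begin{itemize}
\item $\#\cP\gtrsim\d^{\ep-1}$, and the first coordinates of the points of $\cP$ are $\d$-separated;
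\item for each $j$, the set $\varphi_j(\cP)$ is covered by $O(\d^{\tau_j-1-\ep})$ intervals of length $\d$.
\end{itemize}}

The second condition is automatic when $\tau_j=0$. So a vector attained by some of the components of $\G$ can be completed by zeros.

\begin{lemma}\label{fail}
If $0\notin I$, $\tau$ is attained on $I$, and $\kappa:=\sum_j\frac{\tau_j}{p_j}-1>0$, then $\vp$ fails on $I$.
\end{lemma}

\begin{proof}
Fix $\ep>0$, small in terms of $\kappa,n,r$. By pigeonholing we may assume that $\cP$ lies in a square of side $\eta$ with center $(x_0,t_0)$, $t_0\in I$. The constant $\eta>0$ is chosen below.

Let $X$ be the $\d/2$-neighborhood of the set of first coordinates of $\cP$, so that $|X|\gtrsim\d^\ep$. Take smooth functions $0\leq f_j\leq1$ that equal $1$ on the $C\d$-neighborhood of $\varphi_j(\cP)$ and vanish outside its $2C\d$-neighborhood. If $C$ is large, then for $x\in X$ the integrand of $A_I$ equals $1$ on a subinterval of $I$ of length $\d$. Hence
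\begin{equation}\label{basic}
A_I(\vf)\geq\d\ \textrm{ on }X\,,\qquad\|f_j\|_{p_j}\lesssim\d^{\tau_j/p_j-\ep}\,.
\end{equation}
Since $M_\G(\vf)\gtrsim A_I(\vf)$, estimate \eqref{weak} for $M_\G$ would give $\d^{1+\ep/r}\lesssim\d^{1+\kappa-n\ep}$. This is false as $\d\to0$.

Now let $\G$ be one-to-one. If $x\in X$ and $\prod_jf_j(x+\g_j(t))\neq0$ for some $t\in\R$, then $|\G(t)-\G(t_0)|=O(\eta)$ once $\d$ is small. The map $\G$ is continuous, proper and injective. We can therefore choose $\eta$, depending only on $\G$ and $I$, so that this forces $|t-t_0|\leq|t_0|/2$. On that interval $1/t$ has constant sign and size $\approx1$. So $|H_\G(\vf)|\gtrsim\d$ on $X$, and \eqref{weak} is false for $H_\G$ as well.

It remains to prove divergence. Choose $N=\lceil\d^{-2\ep}\rceil$ points $z_i$ independently and uniformly in $[-R-2,R+2]$. A given point of $[0,1]$ lies outside $\bigcup_i(X+z_i)$ with probability at most $\exp(-c\d^{-\ep})$. Hence for small $\d$ some choice covers a set $Y\subset[0,1]$ with $|Y|\geq\frac12$. Put
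$$g_j:=\d^{3\ep-\tau_j/p_j}\sum_{i=1}^N f_j(\cdot-z_i)\,.$$
By \eqref{basic}, $\|g_j\|_{p_j}\lesssim1$ and $A_I(\vec g)\geq\d^{3n\ep-\kappa}\geq\d^{-\kappa/2}$ on $Y$.

Do this for scales $\d_m\leq2^{-m}$, obtaining $g_j^{(m)}$ and $Y_m$, and let $F_j:=\sum_mm^{-2}g_j^{(m)}\in L^{p_j}$. On $Y_m$ we have $A_I(\vec F)\geq m^{-2n}2^{m\kappa/2}$. So $A_I(\vec F)=\infty$ on $\limsup_mY_m$, a set of measure at least $\frac12$. The rational translates of this set cover almost all of $\R$. If $(q_i)$ enumerates the rationals, the functions $\sum_i2^{-i}F_j(\cdot-q_i)$ are as required.
\end{proof}

We will also use the standard device of random dilation.

\begin{lemma}\label{hash}
If $U\subset\Z$ has $K\geq2$ elements, there are $\alpha\in[0,1]$ and $U'\subset U$ with $\#U'\geq K/3$ such that $\|\alpha(u-u')\|\geq1/K$ for all distinct $u,u'\in U'$.
\end{lemma}

\begin{proof}
For uniformly random $\alpha$, the expected number of unordered pairs with $\|\alpha(u-u')\|<1/K$ is $\binom K2\frac2K<K$. A graph with $K$ vertices and at most $K$ edges has an independent set of size at least $K/3$, by Tur\'an's theorem.
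\end{proof}

\section{\bf The key construction}

Throughout this section $\g_1'$ and the $\g_1'-\g_j'$ do not vanish on $I$.

\medskip
\noindent\textbf{4.1. An algebraic identity.} Fix $s\in I$, and evaluate $\g_j'$ and $\theta_j$ at $s$. For $l=(l_2,\dots,l_n)$ define
\begin{equation}\label{uv}
u:=\sum_{i=2}^n\theta_il_i\,,\qquad a:=-\sum_{i=2}^nl_i\,,\qquad v:=\frac{a-u}{\g_1'}\,.
\end{equation}
Then $u+\g_1'v=a$. For $j\geq2$, using $(1-\g_j'/\g_1')\theta_j=\g_j'/\g_1'$, we get
\begin{equation}\label{id}
u+\g_j'v=\Big(1-\frac{\g_j'}{\g_1'}\Big)(u+\theta_ja)=\Big(1-\frac{\g_j'}{\g_1'}\Big)\sum_{i\neq1,j}(\theta_i-\theta_j)\,l_i\,.
\end{equation}
Three features of these formulas drive the proof:
\begin{itemize}
\item the first form $u+\g_1'v$ \emph{does not depend on $s$};
\item the $j$-th form $u+\g_j'v$ \emph{does not depend on $l_j$};
\item the variable $u$ can depend on all of $l$.
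\end{itemize}

\medskip
\noindent\textbf{4.2. Gluing the cells along a level curve.}

\begin{proposition}\label{fibre}
Let $b_1,\dots,b_n\in[0,1]$. Suppose that for every $\ep>0$ there are a set $S\subset I$ of positive measure, a sequence $K\to\infty$, and uniformly bounded finite sets $\cG=\cG_K\subset\R^{n-1}$ such that:
\begin{itemize}
\item[(i)] for each $s\in S$, the set $\{\sum_i\theta_i(s)l_i:l\in\cG\}$ has a $1/K$-separated subset with at least $cK^{1-\ep}$ elements;
\item[(ii)] $\sum_il_i$ takes $O(K^{b_1})$ values on $\cG$;
\item[(iii)] for each $j\geq2$, the vector $(l_i)_{i\neq j}$ takes $O(K^{b_j})$ values on $\cG$.
\end{itemize}
Then the vector with $\tau_1=1-\frac{b_1}2$ and $\tau_j=\frac{1-b_j}2$ for $j\geq2$ is attained on $I$.
\end{proposition}

\begin{proof}
Set $\d:=K^{-2}$. We may assume that $S$ stays away from the endpoints of $I$. Let $\cT$ be a maximal $C_1/K$-separated subset of $S$, where $C_1$ is a large constant. Then $\#\cT\approx K$.

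For $s\in\cT$, let $\cG_s\subset\cG$ contain one preimage of each point of the separated set in (i). For $l\in\cG_s$ define $u,v=O(1)$ by \eqref{uv}, and let $\cP$ consist of all the points
$$(x,t):=\Big(-\g_1(s)+\frac uK\,,\ s+\frac vK\Big)\,,\qquad s\in\cT,\ l\in\cG_s\,.$$
For large $K$ we have $t\in I$.

Two points with the same $s$ have first coordinates at least $K^{-2}$ apart, by (i). For $s\neq s'$ we have $|\g_1(s)-\g_1(s')|\gtrsim C_1/K$, which dominates the terms $u/K$ if $C_1$ is large. So the first coordinates are $\d$-separated, and $\#\cP\gtrsim K^{2-\ep}\geq\d^{\ep-1}$.

By Taylor's formula,
$$\varphi_j(x,t)=\g_j(s)-\g_1(s)+\frac{u+\g_j'(s)v}K+O(\d)\,.$$
For $j=1$ the main term is $a/K$. By (ii) it takes $O(K^{b_1})=O(\d^{\tau_1-1})$ values \emph{in total}, as both $s$ and $l$ vary. For $j\geq2$, \eqref{id} and (iii) show that the main term takes $O(K^{b_j})$ values for each $s$. That makes $O(K^{1+b_j})=O(\d^{\tau_j-1})$ values in total.
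\end{proof}

\section{\bf The proof of the main theorem}

We need the theorem of Kleinbock and Margulis \cite{KM} on the extremality of analytic curves, in the following form. For $d=1$ it is an elementary consequence of the Borel--Cantelli lemma.

\medskip
\noindent\textbf{Theorem (\cite{KM}).} \textit{Let $g_0,\dots,g_d$ be real analytic on an interval and linearly independent over $\R$. Then for almost every $s$ and every $\ep>0$ there is $c(s,\ep)>0$ with}
$$\Big|\sum_{i=0}^dm_ig_i(s)\Big|\geq c(s,\ep)\,|m|^{-d-\ep}\qquad\textit{for all }m\in\Z^{d+1}\setminus\{0\}\,.$$

\noindent(The usual statement has $g_0=1$. One reduces to it by dividing by $g_0$ away from its zeros.)

\medskip
\noindent\textbf{Proof of the Main Theorem.} Failure on a subinterval implies failure on $I$. We may thus assume that $0\notin I$ and that no $\g_j'$ or $\g_i'-\g_j'$ vanishes on $I$.

Fix $\ep>0$ and apply the theorem above to $\theta_2,\dots,\theta_n$, with $d=n-2$. There is a set $S\subset I$ of positive measure on which $c(s,\ep)$ is bounded below. For a large integer $L$ take
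$$K:=L^{n-1}\,,\qquad\cG:=\tfrac1L\{0,1,\dots,L-1\}^{n-1}\,.$$
For $s\in S$, the $K$ numbers $\sum_i\theta_i(s)l_i$, $l\in\cG$, are $cL^{-\ep}/K$-separated. Keeping every $\lceil L^\ep/c\rceil$-th one in increasing order gives (i).

The sum $\sum_il_i$ takes at most $nL$ values, and $(l_i)_{i\neq j}$ takes $L^{n-2}$ values. So (ii) and (iii) hold with $b_1=\frac1{n-1}$ and $b_j=\frac{n-2}{n-1}$. By Proposition \ref{fibre}, the vector
\begin{equation}\label{tau}
\tau_1=1-\frac1{2n-2}\,,\qquad\tau_2=\dots=\tau_n=\frac1{2n-2}
\end{equation}
is attained on $I$. For this vector,
$$(2n-2)\Big(\sum_j\frac{\tau_j}{p_j}-1\Big)=\frac1r+\frac{2n-4}{p_1}-(2n-2)=\frac1r-2-\frac{2n-4}{p_1'}\,.$$
This is positive by \eqref{main}, and Lemma \ref{fail} completes the proof. \qed

\medskip
\noindent\textbf{Proof of the Corollary.} Shrink $I$ as above and consider only $(\g_1,\g_2,\g_3)$. We claim that, possibly after exchanging $\g_2$ and $\g_3$, a vector $(\frac34,\frac14,\tau_3)$ with $\tau_3\geq\frac1{10}$ is attained. The ratio $\lambda:=\theta_3/\theta_2$ never equals $0$ or $1$ on $I$.

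\smallskip
\noindent\textbf{Case 1.} \textit{$\lambda$ is not constant.} The claim is \eqref{tau} with $n=3$.

\smallskip
\noindent\textbf{Case 2.} \textit{$\lambda$ is an irrational constant.} Let $L$ run over the denominators of the convergents of $\lambda$. Then $\|m\lambda\|\geq\frac1{2L}$ for $0<m<L$. The sets $\cG$ used above therefore satisfy (i) with $S=I$, and we again obtain $(\frac34,\frac14,\frac14)$.

\smallskip
\noindent\textbf{Case 3.} \textit{$\lambda$ is a rational constant.} Exchanging $\g_2$ and $\g_3$ replaces $\lambda$ by $1/\lambda$, so we may assume $\lambda\neq2$. Write $1-\lambda=P/Q$ with integers $P,Q$. Then $0,P,Q,P+Q$ are distinct.

Fix an integer $B>|P|+|Q|$, and let $D$ be the set of the $2^k$ numbers $\sum_{i<k}e_iB^i$ with $e_i\in\{0,1\}$. Comparing digits shows that the $K:=4^k$ integers $Qm+Pm'$, with $m,m'\in D$, are distinct. Let $\alpha$ be given by Lemma \ref{hash} for this set, and put
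$$\cG:=\big\{(y+z,-z)\,:\,y=Q\{\alpha m\},\ z=Q\{\alpha m'\},\ m,m'\in D\big\}\,.$$
For $l=(y+z,-z)\in\cG$ we have
$$\theta_2l_2+\theta_3l_3=\theta_2\,\big(Q\{\alpha m\}+P\{\alpha m'\}\big)\,.$$
The last factor is congruent to $\alpha(Qm+Pm')$ modulo $1$, and $|\theta_2|\approx1$ on $I$. Hence (i) holds with $S=I$.

Both $l_2+l_3=y$ and $l_3=-z$ take at most $K^{1/2}$ values. Since $\#(D+D)\leq3^k$, the coordinate $l_2=y+z$ takes at most $2\cdot3^k$ values. So $b_1=b_2=\frac12$ and $b_3=\log_43<\frac45$, which proves the claim.

\smallskip
Now choose
$$\frac1{p_1}=\frac1{p_2}=1-\eta\,,\qquad\frac1{p_3}=\dots=\frac1{p_n}=\frac{1/r-2+2\eta}{n-2}\,.$$
As $2<\frac1r<n$, for small $\eta>0$ all $p_j$ lie in $(1,\infty)$ and $\sum_j\frac{\tau_j}{p_j}\geq1-\eta+\frac1{10p_3}>1$. The choice of $\vp$ does not depend on $I$, and Lemma \ref{fail} applies. \qed

\section{\bf Many inputs and the Kakeya problem}

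When $n$ is large it is enough to work near a single value of $t$.

\begin{proposition}\label{tangent}
Let $t_0$ be an interior point of $I$ and $\sigma\in[0,1]$. Suppose that for a sequence $K\to\infty$ there are uniformly bounded sets $\cG\subset\R^2$ with $\#\cG\gtrsim K$ and $1/K$-separated first coordinates, on which each form $u+\g_j'(t_0)v$ takes $O(K^{1-\sigma})$ values. Then $(\frac\sigma2,\dots,\frac\sigma2)$ is attained on $I$. Consequently, if $0\notin I$, every $\vp$ with $r<\frac\sigma2$ fails on $I$.
\end{proposition}

\begin{proof}
Say $\cG\subset[-R,R]^2$ with $R\geq1$. Let $\d:=K^{-2}$, and let $\cP$ consist of the points
$$\Big(\frac{3Ri+u}K\,,\ t_0+\frac vK\Big)\,,\qquad i\in\Z\cap[0,K),\ (u,v)\in\cG\,.$$
There are $\gtrsim\d^{-1}$ of them, and their first coordinates are $\d$-separated. By Taylor's formula, $\varphi_j(\cP)$ lies within $O(\d)$ of a set of $O(K^{2-\sigma})=O(\d^{\sigma/2-1})$ points. The last assertion is Lemma \ref{fail}.
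\end{proof}

\noindent\textbf{Proof of Theorem \ref{many}.} We begin with (b). Let $\#G\geq2$, and write the maximum in question as $(\#G)^{1-\sigma}$. For a large integer $B$, consider the $K:=(\#G)^k$ points
$$(u,v)=\sum_{i<k}(u_i,v_i)B^i\,,\qquad(u_i,v_i)\in G\,.$$
They have distinct first coordinates, and each form $u+jv$ takes at most $K^{1-\sigma}$ values on them. Apply Lemma \ref{hash} to the first coordinates, and let $\cG$ consist of the points $(\{\alpha u\},\{\alpha v\})$ with $u\in U'$.

The number $\{\alpha u\}+j\{\alpha v\}$ lies in $[0,j+1)$ and is congruent to $\alpha(u+jv)$ modulo $1$. It therefore takes at most $(n+1)K^{1-\sigma}$ values. Since $\g_j'(1)=j$, Proposition \ref{tangent} shows that every $\vp$ with $r<\frac\sigma2$ fails on $I$. Thus \eqref{weak} forces $\sigma\leq2r$, which is (b).

For (a) we need a set $G$ with $\sigma\gtrsim1/\log\log n$. We adapt the quadratic residue construction of Green and Ruzsa \cite{GR}. Let $Q$ be the product of the first $\lceil10\log_2n\rceil$ odd primes, and set
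\begin{equation}\label{G}
G:=\{(u,v)\in\Z^2\,:\,0\leq u,v<Q,\ v\equiv u^2\ (\mathrm{mod}\ Q)\}\,.
\end{equation}
If an odd prime $\ell$ does not divide $j$, then $u+ju^2$ takes $\frac{\ell+1}2\leq\frac{2\ell}3$ values modulo $\ell$. An integer $j\leq n$ has at most $\log_2n$ prime factors. So $u+jv$ takes at most $Q(2/3)^{9\log_2n}\leq Qn^{-5}$ values modulo $Q$. As $0\leq u+jv<(n+1)Q$, it takes at most $Q/n$ values in $\Z$.

By Chebyshev's estimate, $\log Q\lesssim\log n\,\log\log n$. Therefore
$$\sigma\geq\sigma_n:=\frac{\log n}{\log Q}\geq\frac{2c_0}{\log\log n}$$
for an absolute constant $c_0>0$, and (a) follows.

For (c), let $w\mapsto\bar w$ be the conjugation of $\mathbb{Q}(\sqrt3)$ and take $t_0:=2-\sqrt3$. Each slope $\rho=\g_j'(t_0)=t_0^{j-1}$ lies in $\Z[\sqrt3]$ and satisfies $\rho\bar\rho=1$. Put
$$\cG:=\{(3w/L,\,3\bar w/L)\,:\,w=a+b\sqrt3,\ a,b\in\Z\cap[0,L)\}\,,\qquad K:=L^2\,.$$
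For $w\neq w'$ we have $|w-w'|\geq|\bar w-\bar w'|^{-1}\geq\frac1{3L}$. So the first coordinates are $1/K$-separated.

The number $y=w+\rho\bar w$ is fixed by the $\mathbb{Q}$-linear map $y\mapsto\rho\bar y$. This map is not the identity, since it cannot fix both $1$ and $\sqrt3$. Hence $y$ lies on a fixed rational line. Its coordinates in the basis $1,\sqrt3$ are integers of size $O(L)$, so it takes $O(L)$ values. Proposition \ref{tangent} applies with $\sigma=\frac12$. \qed

\section{\bf Nonconventional ergodic averages}

\noindent\textbf{Proof of Theorem \ref{erg}.} We will construct, for a sequence of moduli $M\to\infty$, sets $X,E_1,\dots,E_n\subset\Z/M\Z$ with
\begin{equation}\label{sets}
\#X\geq cM\,,\qquad\#E_j\lesssim M^{1-\tau_j}\,,
\end{equation}
such that each $x\in X$ admits a residue $k$ with $x+\g_j(k)\in E_j$ for all $j$. Here $\tau$ is given by \eqref{tau} for the first assertion, and $\tau_j=\sigma_n/2$ for the second. In both cases $\kappa:=\sum_j\tau_j/p_j-1>0$.

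\smallskip
\noindent\textbf{Step 1: the first assertion.} Let $M=\ell^2$ with $\ell$ a large prime. After multiplication by their common denominator $\prod_j(\g_1'-\g_j')$, the $\theta_j$ become integer polynomials of degree at most some $D$. These are linearly independent over $\mathbb{Q}$, hence also modulo $\ell$. Let $L$ be the largest integer with $D(2L)^{n-1}\leq\ell/4$.

Call $s\in\{0,\dots,\ell-1\}$ \emph{good} if, modulo $\ell$, the numbers $\g_1'(s)$ and $\g_1'(s)-\g_j'(s)$ are nonzero and $\sum_im_i\theta_i(s)\neq0$ for every nonzero integer vector $m$ with $|m_i|<L$. Each $m$ excludes at most $D$ values of $s$, so at least $\ell/2$ values are good. Among them choose a set $\cT$ with $\#\cT\gtrsim\ell$ on which $\g_1$ is injective modulo $\ell$.

For $s\in\cT$ and $l\in\{0,\dots,L-1\}^{n-1}$, define $u,v\in\Z/\ell\Z$ by \eqref{uv} and put
$$x:=-\g_1(s)+\ell u\,,\qquad k:=s+\ell v\pmod{\ell^2}\,.$$
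The resulting $x$ are distinct, and they form a set $X$ of size $\#\cT\cdot L^{n-1}\gtrsim M$. Moreover
$$x+\g_j(k)\equiv\g_j(s)-\g_1(s)+\ell\,(u+\g_j'(s)v)\pmod{\ell^2}\,.$$
Let $E_j$ be the set of these values. The identities of Section 4.1 hold in $\Z/\ell\Z$, so $\#E_1\leq nL$ and $\#E_j\leq\ell L^{n-2}$ for $j\geq2$. Since $L\approx M^{1/(2n-2)}$, this is \eqref{sets}.

\smallskip
\noindent\textbf{Step 2: the second assertion.} Let $G$ be as in \eqref{G}, $K=Q^m$ and $M=K^2$. Consider the points $(u,v)=\sum_{i<m}(u_i,v_i)Q^i$ with $(u_i,v_i)\in G$. Then $u$ runs over $\{0,\dots,K-1\}$, and $u+jv$ takes at most $K^{1-\sigma_n}$ values.

Every residue modulo $M$ has the form $x=z+Ku$ with $0\leq z<K$. For $k=1+Kv$ we get $x+k^j\equiv z+1+K(u+jv)$. So \eqref{sets} holds with $X=\Z/M\Z$.

\smallskip
\noindent\textbf{Step 3: transference.} Let $\Delta:=\max|\g_j(k)|$ over $j\leq n$ and $1\leq k\leq M$. By Rokhlin's lemma there is a tower of total measure at least $\frac12$ whose height $h\geq8\Delta/c$ is a multiple of $M$.

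Let $\tilde E_j$ be the union of the levels whose index lies in $E_j$ modulo $M$. Let $\tilde X$ be the union of the levels whose index lies in $[\Delta,h-\Delta)$ and in $X$ modulo $M$. Then $\mu(\tilde E_j)\lesssim M^{-\tau_j}$ and $\mu(\tilde X)\geq3c/8$. The functions $g_j:=M^{\tau_j/p_j}1_{\tilde E_j}$ satisfy $\|g_j\|_{p_j}\lesssim1$, and their average of length $N=M$ is at least $M^\kappa$ on $\tilde X$.

Take moduli $M_m\geq2^m$ and set $F_j:=\sum_mm^{-2}g_j^{(m)}$. The averages of $\vec F$ have infinite upper limit on $\limsup_m\tilde X_m$, which has positive measure. By ergodicity, the images of this set under the powers of $T$ cover almost all of $\Omega$. The functions $f_j:=\sum_{i\in\Z}2^{-|i|}F_j\circ T^i$ therefore prove the theorem. \qed

\section{Remarks}

\noindent\textbf{1) The full range for three inputs.} We have determined the threshold $r_\G$ for the moment curve, and the exact range of $A_I$ when $p_1=1$. We have \emph{not} determined the whole region of boundedness, and we prove no new upper bounds for $H_\G$. For $(t,t^2,t^3)$, our necessary conditions cut out of the cube of reciprocal exponents a polytope with just one vertex beyond $r=\frac12$, namely $(\frac45,\frac45,\frac45)$.

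\medskip
\noindent\textbf{Open problem.} \textit{Along $(t,t^2,t^3)$, does $H_\G$ map $L^p\times L^p\times L^p$ into $L^{p/3}$ for every $\frac54<p<\infty$?}

\medskip
A positive answer would say that if the three sets $\varphi_j(\cP)$ of Section 3 are each covered by $N$ intervals of length $\d$, then $\d^{-1}\leq N^{12/7+o(1)}$. The same exponent $\frac{12}7$ appears in the Elekes--Szab\'o type estimate of Solymosi and Zahl \cite{SZ} for finite sets.

\medskip
\noindent\textbf{2) The role of the coefficients.} The curves $(t^j)_j$ and $(t^j/j)_j$ have the same curvature properties. For the second, no estimate holds below $r=\frac14$. For the first, we know no obstruction that is uniform in $n$. The range below $\frac12$ is thus tied to the arithmetic of the tangent slopes, and not only to curvature.

\medskip
\noindent\textbf{3) Other curves.} The divergence of $A_I$ in the Main Theorem uses only that $\G$ is real analytic near $I$ and that the $\theta_j$ are linearly independent there. It therefore holds, for instance, for $\g_j(t)=t^{\alpha_j}$ with real $0<\alpha_1<\dots<\alpha_n$ and $I\subset(0,\infty)$.

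\section{Appendix}

\subsection{Comparison with the examples for straight lines}

Christ \cite{C} showed that the trilinear average along a line with irrational cross-ratio is unbounded on $L^p\times L^p\times L^p$ for $p<\frac32$. His example is a planar lattice with three small projections and one large one. In our language it attains $(\frac12,\frac12,\frac12)$, and the set $\cG$ of Section 5 with $n=3$ is a lattice of this kind. Demeter \cite{D} gave counterexamples for rational slopes, including divergence of the corresponding ergodic averages, for exponents near $1$.

A curve is linear at resolution $\d$ only on intervals of length $\d^{1/2}$. Transplanting a linear example, as in Proposition \ref{tangent}, therefore halves the gain. For three inputs this gives $(\frac14,\frac14,\frac14)$, whose sum is less than $1$, and so it excludes nothing. Proposition \ref{fibre} adds $\frac12$ to the first entry at no cost to the others.

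\subsection{The single scale bound for $r\geq\frac12$}

We justify Observation 4 by a standard argument. Assume that no $\g_i'-\g_j'$ vanishes on $I$, and let $f_j\geq0$.

The map $(\varphi_i,\varphi_j)$ is injective on $\R\times I$, with Jacobian bounded below. If all the inputs other than $f_i,f_j$ are at most $1$, then
$$\int_k^{k+1}A_I(\vf)\lesssim\int_{k-C}^{k+C}f_i\ \int_{k-C}^{k+C}f_j\,,\qquad k\in\Z\,.$$
Applying Cauchy--Schwarz on each $[k,k+1]$ and then in $k$ gives $\|A_I(\vf)\|_{1/2}\lesssim\|f_i\|_1\|f_j\|_1$. The bounds with at most one input in $L^1$ and the rest in $L^\infty$ are immediate.

These cases are exactly the vertices $e$ of the polytope $\{a\in[0,1]^n:\sum_ja_j\leq2\}$. Write $(1/p_j)_j=\sum_e\lambda_e\,e$ as a convex combination of vertices, and normalize $\|f_j\|_{p_j}=1$. Let $f_j^e:=f_j^{p_j}$ if $e_j=1$ and $f_j^e:=1$ if $e_j=0$. H\"older's inequality in $t$ gives $A_I(\vf)\leq\prod_eA_I(\vf^{\,e})^{\lambda_e}$. H\"older's inequality in $x$ then gives $\|A_I(\vf)\|_r\lesssim1$.

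\end{document}
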